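\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Truncation and the uniqueness phase of long-range percolation on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
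\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.}
Consider long-range percolation with an arbitrary irreducible kernel on a one-ended finitely presented group. We show that, above the uniqueness threshold, there is still exactly one infinite cluster after all sufficiently long edges are deleted. The proof goes through a finite-size criterion for uniqueness. We also show that every infinite finitely generated group, free groups included, carries a summable kernel with a uniqueness phase. It follows that, among infinite finitely presented groups, the uniqueness threshold is continuous under truncation for all summable irreducible kernels precisely when the group has one end.}
\end{center}

\section{Introduction}

Let $\Gamma$ be an infinite finitely generated group with identity $o$. A \textbf{kernel} is a function $J:\Gamma\setminus\{o\}\to[0,\infty)$ with $J(g)=J(g^{-1})$. It is \textbf{summable} if $\sum_g J(g)<\infty$, and \textbf{irreducible} if its support generates $\Gamma$. In long-range percolation, each pair $\{x,y\}$ of distinct elements is an open edge with probability $1-e^{-\beta J(x^{-1}y)}$, and different pairs are independent. We write $\p_{\beta J}$ for the law of this random graph and call its components clusters. The model has two natural thresholds,
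\begin{align*}
\beta_c(J)&=\inf\{\beta\geq 0:\ \p_{\beta J}\text{-a.s.\ there is an infinite cluster}\},\\
\beta_u(J)&=\inf\{\beta\geq 0:\ \p_{\beta J}\text{-a.s.\ there is exactly one infinite cluster}\},
\end{align*}
where $\inf\emptyset=\infty$. If $J$ is the indicator of a finite generating set, the model is Bernoulli bond percolation on a Cayley graph, and the thresholds correspond to $p_c$ and $p_u$.

For summable irreducible kernels on amenable groups, the two thresholds agree by the argument of Burton and Keane \cite{BK}. On nonamenable groups they describe different transitions. The inequality $p_c<p_u$, conjectured by Benjamini and Schramm \cite{BS}, is the subject of the recent preprint \cite{OAI}. Whether a uniqueness phase exists depends on the number of ends. Recall that $\Gamma$ is \textbf{one-ended} if deleting a finite set from its Cayley graph always leaves exactly one infinite component. Groups with more than one end have $p_u=1$. Babson and Benjamini \cite{BB} showed that $p_u<1$ for one-ended groups that are finitely presented. Without finite presentation, one-ended Cayley graphs with $p_u=1$ exist \cite{puone}.

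Fix a word length $|\cdot|$ on $\Gamma$, and define the truncated kernels $J_N(g)=J(g)\mathbf 1_{\{|g|\leq N\}}$. The classical {\sl truncation problem} asks whether $\beta_c(J_N)\to\beta_c(J)$. For summable kernels, a positive answer was obtained in the following settings.
\begin{itemize}
\item On $\Z^d$, $d\geq2$, for exponentially decaying kernels, by Meester and Steif \cite{MS}, who adapted the method of Grimmett and Marstrand \cite{GM}.
\item On $\Z^d$, $d\geq2$, for kernels of order $|g|^{-s}$ with $d<s<2d$ by Berger \cite{Berger}, and for kernels that are $\mathcal O(|g|^{-2d})$ and have the lattice symmetries by B\"aumler \cite{Baeumler}.
\item On transitive graphs of polynomial growth of degree at least two, for slowly decaying kernels, by Moreno Alonso and Komj\'athy \cite{MK}.
\item On all transitive graphs of superlinear growth, for all summable irreducible kernels, by M\"onch \cite{Moench}.
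\end{itemize}
See \cite[Section 1.2]{Moench} for the non-summable case. These results produce an infinite cluster made of short edges. On a nonamenable group they do not exclude that every truncation breaks a unique infinite cluster into infinitely many infinite pieces. This leaves the truncation problem for the second threshold.

\begin{question}\label{q}
Let $J$ be an irreducible kernel and let $\beta>\beta_u(J)$. Is there an $N$ for which $\p_{\beta J_N}$ has exactly one infinite cluster?
\end{question}

\subsection{Main results}

We answer Question \ref{q} for all finitely presented groups. The first theorem covers, for example, surface groups, all one-ended hyperbolic groups, and direct products of two infinite finitely presented groups. It assumes no decay of $J$, not even summability.

\begin{theorem}\label{theo:main}
Let $\Gamma$ be one-ended and finitely presented, let $J$ be an irreducible kernel, and let $\beta>\beta_u(J)$. Then for all large enough $N$ there is $\p_{\beta J_N}$-almost surely exactly one infinite cluster. Moreover, $\beta_u(J_N)\to\beta_u(J)$ as $N\to\infty$.
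\end{theorem}

For amenable groups and summable kernels, this also follows from \cite[Theorem A]{Moench}. The case that is new to our knowledge, and our main interest, is that of nonamenable groups.

We deduce Theorem \ref{theo:main} from a finite-size criterion for uniqueness, Proposition \ref{prop:criterion}, whose constants do not depend on the range of the model. Its proof uses the exploration by ``mid-balls'' and seeds of Diskin, Easo, Radhakrishnan, Sudakov, and Tassion \cite{DERST}, together with a comparison of two orders of conditioning that they take from Hutchcroft \cite{Hutchcroft}. M\"onch \cite{Moench} extended this exploration to weighted edges, and iterated it over scales to get a finite-size criterion for the existence of an infinite cluster. In those papers, the exploration finds contacts between a finite cluster and the union of all infinite, or all large, clusters. For uniqueness one needs contacts between two {\sl prescribed} clusters, both of which may be infinite. We give a local hypothesis under which such contacts can be found (Proposition \ref{prop:two}), and we show that this hypothesis reproduces itself on a much larger scale (Lemma \ref{lem:step}).

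To see that the assumptions on $\Gamma$ are needed, we show that long edges can create a uniqueness phase on any group. Let $P$ be the transition matrix of simple random walk on a Cayley graph of $\Gamma$. For $\alpha>0$, define the summable and irreducible kernel
\[
J^{\alpha}(g)=\sum_{t\geq1}t^{-1-\alpha}P^t(o,g).
\]
For $\alpha<1$, it is comparable to the jump kernel of the fractional Laplacian $(I-P)^\alpha$.

\begin{theorem}\label{theo:phase}
Let $\Gamma$ be an infinite finitely generated group. Then $\beta_u(J^\alpha)<\infty$ for all $\alpha\in(0,\frac12)$. If $\Gamma$ is not virtually cyclic, then $\beta_u(J^\alpha)<\infty$ for all $\alpha\in(0,1)$.
\end{theorem}

For $\Gamma=\Z$, this is contained in the theorem of Newman and Schulman \cite{NS}. On free groups the exponent $1$ is optimal, since $\beta_u(J^\alpha)=\infty$ for $\alpha>1$ by Lemma \ref{lem:ends}. We do not treat $\alpha=1$. Together, the two theorems give the following characterization.

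\begin{corollary}\label{coro:dichotomy}
An infinite finitely presented group is one-ended if and only if $\beta_u(J_N)\to\beta_u(J)$ for every summable irreducible kernel $J$. Further, there is a one-ended finitely generated group on which this convergence fails for some summable irreducible kernel.
\end{corollary}

We record two more consequences of Theorem \ref{theo:main}. The point of the second one is the uniformity in $x$ and $y$.

\begin{corollary}\label{coro:cont}
Let $\Gamma$ be one-ended and finitely presented, and let $J$ be an irreducible kernel.
\begin{itemize}
\item[(a)] If kernels $I_n$ converge to $J$ pointwise, then $\limsup_n\beta_u(I_n)\leq\beta_u(J)$.
\item[(b)] If $\beta>\beta_u(J)$, then
\[
\lim_{N\to\infty}\ \sup_{x,y\in\Gamma}\big|\p_{\beta J}(x\con y)-\p_{\beta J_N}(x\con y)\big|=0 .
\]
\end{itemize}
\end{corollary}

\subsection{Organization}

Section \ref{sec:main} contains the proof of Theorem \ref{theo:main}. We first state two propositions and derive the theorem, and then prove the propositions. Theorem \ref{theo:phase} is proved in section \ref{sec:phase}, which uses only Lemma \ref{lem:HP} from section \ref{sec:main}. The corollaries are proved in section \ref{sec:appl}.

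\subsection{Notation}

We write $G$ for a right Cayley graph of $\Gamma$ with respect to a finite symmetric generating set, $\Delta$ for its degree, $d$ for its graph metric, and $B(x,r)$ for its balls. A \textbf{$k$-path} is the vertex set of a self-avoiding path in $G$ with $k$ vertices. It need not be open.

A \textbf{weight} $w$ assigns a number $w(x,y)\in[0,\infty)$ to each unordered pair of distinct vertices. A kernel $J$ is identified with the weight $J(x^{-1}y)$. Under $\p_w$, pairs are open independently with probabilities $1-e^{-w(x,y)}$. The union of independent configurations with laws $\p_w$ and $\p_{w'}$ has law $\p_{w+w'}$. For disjoint sets we put $w(X,Y)=\sum_{x\in X,y\in Y}w(x,y)$, so the probability that no open edge joins $X$ and $Y$ is $e^{-w(X,Y)}$.

We write $C_X(\omega)$ for the union of the clusters of $\omega$ that meet $X$, and $X\con Y$ if $C_X$ meets $Y$. Conditionally on $C_X$, finite or not, the pairs with both endpoints outside $C_X$ retain their product law. We use this Markov property without further comment. The quantity that we follow across scales is
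\[
\phi_w(k,n)=\sup\big\{\p_w(W\ncon W'):\ W,W'\text{ are $k$-paths with }d(W,W')\leq n\big\}.
\]
It is non-increasing in $w$ and non-decreasing in $n$.

Finally, we need two standard facts on groups. If $\Gamma$ is not virtually cyclic, and in particular if it is one-ended, then it has at least quadratic growth. The inequality of Coulhon and Saloff-Coste \cite{CSC} then gives $c_0>0$ such that the edge boundary of every finite set $D$ satisfies
\begin{equation}\label{eq:iso}
|\partial D|\geq c_0|D|^{1/2}.
\end{equation}
Also, by Varopoulos' bounds (see \cite[Section 14]{Woess}), there is $C<\infty$ such that for $t\geq 1$
\begin{equation}\label{eq:return}
P^t(o,o)\leq Ct^{-1/2},\quad\text{ and }\quad P^t(o,o)\leq Ct^{-1}\ \text{ if $\Gamma$ is not virtually cyclic.}
\end{equation}

\section{The proof of Theorem \ref{theo:main}}\label{sec:main}

In the two propositions below, $G$ is a Cayley graph of a one-ended finitely presented group, and $a\in(0,1]$ is fixed. We call a weight $w$ \textbf{admissible} if $w\geq a$ on the edges of $G$, and if it has finite range, meaning that for some $N$ it vanishes on all pairs at distance more than $N$. Admissible weights need not be invariant.

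\begin{proposition}\label{prop:criterion}
For every $\kappa>0$ there exist $\delta>0$ and $k_*<\infty$, and for every $k\geq k_*$ a number $n(k)<\infty$, all depending only on $G$, $a$, and $\kappa$, with the following property. If an admissible weight $w$ satisfies
\[
\phi_w(k,n(k))\leq\delta
\]
for one $k\geq k_*$, then there is $\p_{(1+\kappa)w}$-almost surely exactly one infinite cluster.
\end{proposition}

The criterion is proved by iterating the next estimate. By an \textbf{$\eps$-pair for $w$} we mean a pair $(\omega,\omega')$ in which $\omega$ has law $\p_{(1+\eps)w}$, and $\omega'$ is the union of $\omega$ and an independent configuration with law $\p_{3\eps w}$. Thus $\omega'$ has law $\p_{(1+4\eps)w}$.

\begin{proposition}\label{prop:two}
There exists $A=A(G,a)\geq100$ such that the following holds. Let $w$ be admissible, let $\eps\in(0,1]$, and let $k,K,r$ be positive integers with
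\begin{equation}\label{eq:hyp}
r\geq K\geq (A/\eps)^{12k}\qquad\text{and}\qquad \phi_w(k,Ar)\leq\delta(\eps):=(\eps/A)^{4/\eps}.
\end{equation}
Let $(\omega,\omega')$ be an $\eps$-pair for $w$. Then for every ball $B$ of radius $r$ and all finite $X,Y\subset\Gamma$,
\begin{equation}\label{eq:two}
\p\big(|C_X(\omega')\cap B|\geq K,\ |C_Y(\omega)\cap B|\geq K,\ X\ncon Y\text{ in }\omega'\big)\leq \exp(-K^{1/4}).
\end{equation}
\end{proposition}

Both propositions are proved in section \ref{sec:props}.

\subsection{Proof of Theorem \ref{theo:main} given the Propositions}

The following two lemmas hold on every infinite finitely generated group.

\begin{lemma}\label{lem:mixing}
Let $J$ be a kernel for which $\p_J$ has an infinite cluster with positive probability. Then
\[
\lim_{k\to\infty}\ \sup_{W\subset\Gamma:\,|W|\geq k}\p_J(W\text{ meets no infinite cluster})=0 .
\]
\end{lemma}

\begin{proof}
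Let $\chi_x$ be the indicator that the cluster of $x$ is infinite. Its mean is positive and does not depend on $x$. We can approximate $\chi_o$ in $L^2$ by functions of finitely many edges, and a finite set of edges is disjoint from all but finitely many of its translates. Hence $\Cov(\chi_x,\chi_y)\to0$ as $d(x,y)\to\infty$. So the variance of $\sum_{x\in W}\chi_x$ is $o(k^2)$, uniformly over sets of size $k$, and Chebyshev's inequality applies.
\end{proof}

The next lemma is the argument of H\"aggstr\"om and Peres \cite{HP} for the monotonicity of uniqueness, written for kernels. We say that $\p_J$ has a \textbf{distinguished cluster} if there is a measurable, almost surely defined choice of one cluster $\cC(\omega)$ with $\cC(g\omega)=g\,\cC(\omega)$ for all $g\in\Gamma$. A unique infinite cluster is an example. A distinguished cluster is always infinite, because an infinite group has no invariant random subset that is finite and non-empty.

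\begin{lemma}\label{lem:HP}
Let $J,J'$ be kernels, with $J'$ irreducible. If $\p_J$ has a distinguished cluster, then there is $\p_{J+J'}$-almost surely exactly one infinite cluster.
\end{lemma}

\begin{proof}
Choose $G$ with generators in the support of $J'$. Let $\omega\sim\p_J$ and $\zeta\sim\p_{J'}$ be independent, and put $\cC=\cC(\omega)$ and $\omega'=\omega\cup\zeta$. Almost surely, every infinite cluster of $\omega'$ has infinitely many vertices at which its distance to $\cC$ is attained. Otherwise, let each vertex of a cluster violating this divide a unit mass equally among these closest vertices. The expected mass sent from $o$ is at most $1$ and the expected mass received is infinite, which contradicts the mass-transport principle \cite[Section 8.1]{LP}.

Fix $r\geq1$, and let $V_r=\{x:d(x,\cC)\geq r\}$. Condition on $\omega$ and on the restriction of $\zeta$ to pairs in $V_r$. If a cluster of $\omega'$ restricted to $V_r$ has infinitely many vertices at distance exactly $r$ from $\cC$, then infinitely many edges of $G$ lead from it to $\Gamma\setminus V_r$, and almost surely one of them is $\zeta$-open. So no infinite cluster of $\omega'$ has distance $r$ from $\cC$. As $r\geq 1$ was arbitrary, every infinite cluster of $\omega'$ contains $\cC$.
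\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} given Proposition \ref{prop:criterion}]
Choose $\beta_0\in(0,\beta)$ such that $\p_{\beta_0J}$ has exactly one infinite cluster, and define $\kappa$ by $(1+\kappa)\beta_0=\beta$. Since $J$ is irreducible, we can choose $G$ and $a$ such that $\beta_0J\geq a$ on the edges of $G$. Take $\delta$ and $k_*$ from Proposition \ref{prop:criterion}. By Lemma \ref{lem:mixing} and uniqueness, there is $k\geq k_*$ such that
\[
\p_{\beta_0J}(W\ncon W')\leq\delta/2\qquad\text{for all $k$-paths }W,W'.
\]
For each fixed pair, $\p_{\beta_0J_N}(W\ncon W')$ converges to $\p_{\beta_0J}(W\ncon W')$. Up to translation, there are only finitely many pairs with $d(W,W')\leq n(k)$. So for all large $N$, the weight $\beta_0J_N$ is admissible and satisfies $\phi_{\beta_0J_N}(k,n(k))\leq\delta$. By Proposition \ref{prop:criterion}, $\p_{\beta J_N}$ has exactly one infinite cluster.

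This shows that $\limsup_N\beta_u(J_N)\leq\beta_u(J)$. Conversely, if $\p_{\beta_1J_N}$ has exactly one infinite cluster and $\beta_2>\beta_1$, then so does $\p_{\beta_2J}$, by Lemma \ref{lem:HP} with $J'=\beta_2J-\beta_1J_N$. Thus $\beta_u(J)\leq\beta_u(J_N)$ for all $N$.
\end{proof}

\subsection{Proofs of the Propositions}\label{sec:props}

The assumptions on $\Gamma$ enter only through the next lemma. Since $\Gamma$ is finitely presented, there is an integer $L$ such that every cycle of $G$ is a sum modulo $2$ of cycles of length at most $L$. The parity argument below is of the kind used in \cite{BB,Timar} to study minimal cutsets.

\begin{lemma}\label{lem:paths}
There is $c_1=c_1(G)\in(0,1]$ with the following property. Let $X,Y\subset B(z,r)$ each have at least $K$ elements, and let $s=\lfloor c_1\sqrt K\rfloor$. Then $G$ contains $s$ vertex-disjoint paths from $X$ to $Y$ inside $B(z,r+Ls)$.
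\end{lemma}

\begin{proof}
Suppose not. By Menger's theorem, there is a set $F$ with $|F|<s$ that meets every path from $X$ to $Y$ in $B(z,r+Ls)$. The union of the finite components of $G\setminus F$ is a finite set with at most $\Delta s$ boundary edges. By \eqref{eq:iso}, it has at most $(\Delta s/c_0)^2$ vertices. For $c_1$ small enough we have $(\Delta s/c_0)^2+s<K$, so there are $x\in X$ and $y\in Y$ in infinite components of $G\setminus F$. As $G$ has one end, some path $\pi$ joins $x$ to $y$ in $G\setminus F$.

One of the $s$ annuli $B(z,\rho+L)\setminus B(z,\rho)$, for $\rho=r,r+L,\ldots,r+(s-1)L$, is disjoint from $F$. Fix such a $\rho$, put $B'=B(z,\rho+L)$, and let $D$ be the component of $x$ in $B'\setminus F$. Then $y\notin D$. Let $E$ be the set of edges of $G$ with one endpoint in $D$ and the other in $B'\setminus D$. Every edge of $E$ has an endpoint in $F\cap B(z,\rho)$. A cycle of length at most $L$ that uses an edge of $E$ therefore lies in $B'$, and so it uses an even number of edges of $E$. By the choice of $L$, every closed walk in $G$ crosses $E$ an even number of times. But a path from $x$ to $y$ inside $B(z,r)$ crosses $E$ an odd number of times, while $\pi$ does not cross $E$ at all. This is a contradiction.
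\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Write $\delta=\delta(\eps)$, and set
\[
\eta=\eps a,\qquad q=(\eta/2)^k,\qquad \ell=\Big\lceil\frac{20}{\eta q}\Big\rceil,\qquad t=\Big\lceil\frac{2K^{1/4}}{\eta}\Big\rceil,\qquad s=\lfloor c_1\sqrt K\rfloor .
\]
A path in $G$ with at most $k$ edges is open under $\p_{\eps w}$ with probability at least $q$. We have $t(\ell+1)\leq 66K^{1/4}(2/\eta)^{3k}$, while $K^{1/4}\geq(A/\eps)^{3k}$. So if $A$ is large enough, depending only on $G$ and $a$, then
\begin{equation}\label{eq:constants}
t(\ell+1)\leq s,\qquad \exp(-qK\Delta^{-3k})\leq\delta,\qquad (2\delta)^{\eps/4}\leq\frac{2\eps}{A}\leq\frac{\eta}{20},\qquad A\geq L+2 .
\end{equation}
Let $B^+$ be the ball of radius $r+Ls\leq(L+1)r$ with the same centre as $B$.

We first extend the hypothesis to arbitrary large targets. We claim that
\begin{equation}\label{eq:target}
\p_{(1+\eps)w}(W\ncon Z)\leq2\delta\qquad\text{for all $k$-paths $W\subset B^+$ and all $Z\subset B$ with }|Z|\geq K.
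\end{equation}
Indeed, $Z$ contains at least $K\Delta^{-3k}$ points at mutual distances larger than $2k$. Attach a $k$-path to each of them. These paths are disjoint, so by \eqref{eq:constants} one of them, say $W'$, is open in a sample of $\p_{\eps w}$ with probability at least $1-\delta$. Since $d(W,W')\leq Ar$, an independent sample of $\p_w$ connects $W$ to $W'$ with probability at least $1-\delta$. This proves \eqref{eq:target}.

Now write $\omega'=\omega\cup\sigma\cup\xi\cup\zeta$, where the four configurations are independent and $\sigma,\xi,\zeta$ have law $\p_{\eps w}$. Define
\[
S=C_X(\omega'),\qquad T_0=C_Y(\omega),\qquad T_*=C_Y(\omega\cup\sigma\cup\xi).
\]
Let $\cA$ be the event in \eqref{eq:two}. If $S\cap Y=\emptyset$, then $S$ and $T_*$ are disjoint, so we can define
\[
\cE=\{S\cap Y=\emptyset,\ w(S,T_*)\geq at\}.
\]
We will show that
\begin{equation}\label{eq:sandwich}
e^{-\eta t/2}\,\p(\cA)\leq\p(\cE)\leq e^{-\eta t}.
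\end{equation}
This gives $\p(\cA)\leq e^{-\eta t/2}\leq\exp(-K^{1/4})$, as required.

For the upper bound, condition on $\omega,\sigma,\xi$, and on the restriction of $\zeta$ to pairs in $\Gamma\setminus T_*$. This determines the set $S'$ of vertices that are connected to $X\setminus T_*$ by $\omega'$ inside $\Gamma\setminus T_*$. On $\cE$ we have $S=S'$, so $w(S',T_*)\geq at$, and no $\zeta$-open edge joins $S'$ to $T_*$. The conditional probability of this is at most $e^{-\eps at}=e^{-\eta t}$.

For the lower bound, condition first on $S$ and then on $T_0$. These sets determine whether $\cA$ occurs, and we assume that it does. Then $T_0$ can be explored inside $\Gamma\setminus S$. Hence $\sigma$ and $\xi$ retain their laws on pairs in $\Gamma\setminus S$, the configuration $\omega$ retains its law on pairs in $\Gamma\setminus(S\cup T_0)$, and these three restrictions are independent. Lemma \ref{lem:paths} gives $s$ disjoint paths in $B^+$ from $S\cap B$ to $T_0\cap B$. We cut each of them at its last visit to $S$, and call the resulting paths \textbf{routes}. A route has the form $(v_0,v_1,\ldots,v_m)$ with
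\[
m\geq1,\qquad v_0\in S,\qquad v_1,\ldots,v_m\notin S,\qquad v_m\in T_0 .
\]

We will enlarge $T_0$ step by step. Consider a fixed set $T$ with $T_0\subset T\subset\Gamma\setminus S$, and put $U=\Gamma\setminus(S\cup T)$. For $W\subset\Gamma\setminus S$, let $D(W)$ be the set of vertices connected to $W\setminus T$ by open paths inside $U$. With probabilities taken under $\p_{(1+\eps)w}$, we say that
\begin{itemize}
\item $W$ {\sl sees $S$} if $\p\big(w(D(W),S)<a\big)\leq 3\eta/20$;
\item $W$ {\sl sees $T$} if $W\cap T\neq\emptyset$ or $\E\big[e^{-\eps w(D(W),T)}\big]\leq\eta/20$.
\end{itemize}
Both properties depend only on the sets $W,S,T$, and both are preserved when $W$ is enlarged.

\begin{claim}\label{claim:mid}
If a route satisfies $v_1\notin T$, then $(v_1,\ldots,v_m)$ has a subpath with at most $k$ edges that sees both $S$ and $T$.
\end{claim}

We prove the claim below, and first complete the proof of \eqref{eq:sandwich}. Start with $T=T_0$ and with all routes unused. As long as $w(S,T)<at$, perform the following round.
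\begin{itemize}
\item[(1.)] Take the first $\ell$ unused routes with $v_1\notin T$, in some fixed order, and declare them used. On each of them, select a subpath as in Claim \ref{claim:mid}. Reveal $\sigma$ on the edges of these subpaths, and let $W$ be the first one that is $\sigma$-open. If there is none, the round fails.
\item[(2.)] Explore $D(W)$ in $\omega$. If $w(D(W),S)<a$, the round fails.
\item[(3.)] If $W\cap T=\emptyset$, reveal $\xi$ on the pairs between $D(W)$ and $T$. If all of them are closed, the round fails.
\end{itemize}
We stop when a round fails. Otherwise we replace $T$ by $T\cup D(W)$.

After a successful round, $W\cup D(W)$ is connected in $\omega\cup\sigma$, and it either meets the old set $T$ or is joined to it by an edge of $\xi$. So $T\subset T_*$ holds throughout. Each successful round increases $w(S,T)$ by at least $a$, so there are at most $t$ rounds. Step (1.) never runs out of routes. Indeed, each route with $v_1\in T$ contributes at least $a$ to $w(S,T)$, so there are fewer than $t$ such routes. At most $(t-1)\ell$ routes were used in earlier rounds, and $s\geq t(\ell+1)$.

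At the start of a round, our information on pairs in $\Gamma\setminus S$ concerns $\omega$ only on pairs with an endpoint in $T$, $\xi$ only on pairs with both endpoints in $T$, and $\sigma$ only on used routes. So all variables inspected during the round still have their original joint law. Since $W$ sees both $S$ and $T$, the conditional probability that the round fails is at most
\[
(1-q)^\ell+\frac{3\eta}{20}+\frac{\eta}{20}\leq\frac{\eta}{4}.
\]
If no round fails, then $w(S,T_*)\geq at$. Therefore $\p(\cE\mid S,T_0)\geq(1-\eta/4)^t\geq e^{-\eta t/2}$ on $\cA$, which proves \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:mid}]
We first show that every $k$-path $W\subset B^+\setminus S$ sees $S$ or sees $T$. We may assume that $W\subset U$, and we write $D=D(W)$. In an auxiliary configuration with law $\p_{(1+\eps)w}$ on all of $\Gamma$, the set $W$ is not connected to $S\cup T$ exactly when all edges from $D$ to $S\cup T$ are closed. The set $D$ is increasing in the configuration inside $U$. So Harris' inequality, the bound $1+\eps\leq2$, and \eqref{eq:target} with $Z=T_0\cap B$ give
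\[
\E\big[e^{-2w(D,S)}\big]\,\E\big[e^{-2w(D,T)}\big]\leq\E\big[e^{-(1+\eps)w(D,S\cup T)}\big]=\p_{(1+\eps)w}(W\ncon S\cup T)\leq2\delta .
\]
Hence $\E[e^{-2w(D,Q)}]\leq(2\delta)^{1/2}$ for some $Q\in\{S,T\}$. By Jensen's inequality and \eqref{eq:constants},
\[
\E\big[e^{-\eps w(D,Q)}\big]\leq(2\delta)^{\eps/4}\leq\eta/20 .
\]
If $Q=T$, then $W$ sees $T$. If $Q=S$, then Markov's inequality gives $\p(w(D,S)<a)\leq e^{\eta}\eta/20$, so $W$ sees $S$.

A subpath containing $v_1$ sees $S$, because $v_1\in D(W)$ and $w(v_0,v_1)\geq a$. A subpath containing $v_m$ sees $T$. If $m\leq k+1$, we can thus take all of $(v_1,\ldots,v_m)$. Otherwise, let $W_i=\{v_i,\ldots,v_{i+k-1}\}$ for $1\leq i\leq m-k+1$, and let $i\geq1$ be minimal such that $W_{i+1}$ sees $T$. Then either $i=1$ or $W_i$ does not see $T$, and in both cases $W_i$ sees $S$. The subpath $W_i\cup W_{i+1}$ has $k$ edges and sees both sets.
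\end{proof}

Proposition \ref{prop:two} joins clusters that are already large. The next lemma finds such clusters.

\begin{lemma}\label{lem:pigeon}
Let $w$ be a weight, let $W$ be an $h$-path, and let $K$ be a positive integer. With $\p_w$-probability at least $1-2\phi_w(h,2h^2K)$, some $x\in W$ satisfies $|C_x\cap B(x,3h^2K)|\geq K$.
\end{lemma}

\begin{proof}
Cut the first $2h^2K$ vertices of a geodesic ray starting in $W$ into $2hK$ disjoint $h$-paths. By Markov's inequality, with probability at least $1-2\phi_w(h,2h^2K)$ at least half of them are connected to $W$. In that case, one of the $h$ vertices of $W$ is connected to at least $K$ of them.
\end{proof}

We can now pass from one scale to the next. Balls in $G$ may have exponential volume, so all union bounds are taken along paths.

\begin{lemma}\label{lem:step}
Let $w$ be admissible, let $\eps\in(0,1]$, and let $k,m$ be positive integers with $m\geq(A/\eps)^{12k}$. If $\phi_w(k,Am^{48})\leq\delta(\eps)$, then
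\[
\phi_{(1+4\eps)^2w}\big(m,\exp(m^3/2)\big)\leq5\exp(-m^{1/4}).
\]
\end{lemma}

\begin{proof}
Put $K=m^{12}$, $r=K^4=m^{48}$, and $w_1=(1+4\eps)w$. Let $h\in\{m,K\}$. Two $h$-paths $X,Y$ at distance at most $2K^3$ lie in a common ball of radius $r$. So Proposition \ref{prop:two}, with $h$ in place of $K$, gives
\begin{equation}\label{eq:short}
\phi_{w_1}(h,2K^3)\leq\exp(-h^{1/4}).
\end{equation}
Let $(\omega,\omega')$ be an $\eps$-pair for $w_1$, so that $\omega'$ has law $\p_{(1+4\eps)^2w}$. Call a vertex $x$ {\sl large} if $|C_x(\omega)\cap B(x,3K^3)|\geq K$. By \eqref{eq:short} and Lemma \ref{lem:pigeon}, every $h$-path $W$ satisfies
\begin{equation}\label{eq:exist}
\p(W\text{ contains no large vertex})\leq2\exp(-h^{1/4}).
\end{equation}
The weight $w_1\geq w$ also satisfies \eqref{eq:hyp}. So for $d(x,y)\leq2K$, Proposition \ref{prop:two} with $B=B(x,r)$ gives
\begin{equation}\label{eq:glue}
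\p(x\text{ and }y\text{ are large},\ x\ncon y\text{ in }\omega')\leq\exp(-K^{1/4})=\exp(-m^3).
\end{equation}

Let $W,W'$ be $m$-paths joined by a geodesic $(u_0,\ldots,u_l)$ with $l\leq\exp(m^3/2)$. For each $j$, fix a $K$-path $Z_j$ containing $u_j$. In the sequence $W,Z_0,\ldots,Z_l,W'$, any two vertices of consecutive sets are within distance $2K$. Suppose that each of these sets contains a large vertex, and that any two large vertices of consecutive sets are connected in $\omega'$. Then $W\con W'$ in $\omega'$. By \eqref{eq:exist} and \eqref{eq:glue},
\[
\p(W\ncon W'\text{ in }\omega')\leq4e^{-m^{1/4}}+2(l+1)e^{-m^3}+(l+2)K^2e^{-m^3}\leq5e^{-m^{1/4}},
\]
where the last step uses $m\geq100^{12}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $\eps_i=2^{-i}\eps_0$, where $\eps_0\in(0,1]$ is so small that
\begin{equation}\label{eq:budget}
(1+4\eps_0)^2\prod_{i\geq0}(1+4\eps_i)^2\leq1+\kappa .
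\end{equation}
Put $\delta=\delta(\eps_0)$. Given $k$, define
\[
k_0=k,\qquad k_{i+1}=2^{k_i^2},\qquad n_i=Ak_{i+1}^{48},\qquad n(k)=n_0 .
\]
The sequence $k_i$ grows like a tower, whereas $1/\eps_i$ grows exponentially, and $n_{i+1}=A\,2^{48k_{i+1}^2}$. So there is $k_*$ such that for all $k\geq k_*$ and all $i\geq0$,
\[
k_{i+1}\geq(A/\eps_i)^{12k_i},\qquad 5\exp\big(-k_{i+1}^{1/4}\big)\leq\delta(\eps_{i+1}),\qquad n_{i+1}\leq\exp\big(k_{i+1}^3/2\big).
\]
Assume that $\phi_w(k_0,n_0)\leq\delta$. We apply Lemma \ref{lem:step} repeatedly, with $(\eps,k,m)=(\eps_i,k_i,k_{i+1})$ at step $i$. It follows that the weight $w_*=w\prod_{i\geq0}(1+4\eps_i)^2$ satisfies
\begin{equation}\label{eq:allscales}
\phi_{w_*}(k_i,n_i)\leq\delta(\eps_i)\leq\delta(\eps_0)\qquad\text{for all }i\geq0 .
\end{equation}

Let $u\geq w_*$ be a multiple of $w$, and let $(\omega,\omega')$ be an $\eps_0$-pair for $u$. If $w$ has range $N$, then a cluster that contains $x$ and has at least $K$ vertices has at least $K$ vertices in $B(x,NK)$. By \eqref{eq:allscales}, Proposition \ref{prop:two} applies with $\eps_0$, $k_i$, $K=k_{i+1}$, and $B=B(o,K^{48})$. So for all large $i$ and all $x,y\in B(o,k_{i+1})$,
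\begin{equation}\label{eq:final}
\p\big(|C_x(\omega')|\geq k_{i+1},\ |C_y(\omega)|\geq k_{i+1},\ x\ncon y\text{ in }\omega'\big)\leq\exp\big(-k_{i+1}^{1/4}\big).
\end{equation}
The range of $w$ only affects how large $i$ has to be.

We first take $u=w_*$ and construct an infinite cluster. Let $W_i$ consist of the first $k_i$ vertices of a fixed geodesic ray from $o$. We have $2k_i^2k_{i+1}\leq n_i$ and $\sum_i\delta(\eps_i)<\infty$. By \eqref{eq:allscales}, Lemma \ref{lem:pigeon}, and the Borel--Cantelli lemma, almost surely there is for each large $i$ a vertex $x_i\in W_i$ with $|C_{x_i}(\omega)|\geq k_{i+1}$. The bounds \eqref{eq:final} are summable over $i$ and over the $k_{i+1}^2$ pairs $x,y\in W_{i+1}$. Thus almost surely $x_i\con x_{i+1}$ in $\omega'$ for all large $i$, and $\p_{(1+4\eps_0)w_*}$ has an infinite cluster.

Now take $u=(1+\kappa)w/(1+4\eps_0)$, so that $\omega'$ has law $\p_{(1+\kappa)w}$. By \eqref{eq:budget} we have $u\geq(1+4\eps_0)w_*$, so $\omega$ almost surely has an infinite cluster. Letting $i\to\infty$ in \eqref{eq:final} for fixed $x,y$ shows that, almost surely, every infinite cluster of $\omega'$ contains every infinite cluster of $\omega$. So $\omega'$ has exactly one infinite cluster.
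\end{proof}

\section{A uniqueness phase on every group}\label{sec:phase}

In this section, $\Gamma$ is any infinite finitely generated group. The proof of Theorem \ref{theo:phase} follows the pattern of the renormalizations in \cite{NS,Berger}: a dense cluster at one scale produces a dense cluster at the next, with a summable loss of density. In place of boxes, we measure density by the law of a random walk stopped at a geometric time. The independence of disjoint boxes is replaced by the following concentration estimate. For a probability measure $\nu$ on $\Gamma$, let $g_\nu(\omega)$ be the largest $\nu$-mass of a cluster of $\omega$.

\begin{proposition}\label{prop:conc}
There is an absolute constant $M_0$ such that the following holds for $M\geq M_0$ and $\eps=M^{-1/10}$. If a weight $w$ and a probability measure $\nu$ satisfy $w(y,z)\geq M\nu(y)\nu(z)$ for all $y\neq z$, then
\[
\p_{(1+2\eps)w}\big(g_\nu<\E_w[g_\nu]-3\eps\big)\leq\exp(-M^{1/20}).
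\]
\end{proposition}

\subsection{Proof of Theorem \ref{theo:phase}}

\begin{proof}[Proof of Theorem \ref{theo:phase} given Proposition \ref{prop:conc}]
For $j\geq1$, let $\lambda_j=2^{-j}$, and define
\[
R_j=\lambda_j\sum_{t\geq0}(1-\lambda_j)^tP^t,\qquad \nu_{j,x}=R_j(x,\cdot).
\]
The matrix $R_j$ is symmetric and stochastic. We need three properties of these measures.

First, $(\lambda t)^{1+\alpha}e^{-\lambda t}\leq1$ for $\alpha<1$, so $J^\alpha(y^{-1}z)\geq\lambda_j^\alpha R_j(y,z)$ for $y\neq z$. The walk started at $y$ and killed with probability $\lambda_j$ at each step visits $x$ with probability $R_j(y,x)/R_j(x,x)$. The strong Markov property then gives $R_j(y,z)\geq R_j(y,x)R_j(x,z)/R_j(x,x)$. By \eqref{eq:return} and the assumption on $\alpha$, there is $\gamma>0$ with $R_j(x,x)\leq\lambda_j^{\alpha+\gamma}$ for all large $j$. For such $j$, and with $M_j=2^{\gamma j}$,
\begin{equation}\label{eq:rankone}
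J^\alpha(y^{-1}z)\geq M_j\,\nu_{j,x}(y)\,\nu_{j,x}(z)\qquad\text{for all $x$ and all }y\neq z .
\end{equation}
Second, $R_j=\lambda_jI+(1-\lambda_j)PR_j$, so for neighbours $x,y$ in $G$,
\begin{equation}\label{eq:harnack}
\nu_{j,x}\geq\frac{1}{2\Delta}\,\nu_{j,y}.
\end{equation}
Third, the quotient of the generating functions of two consecutive geometric laws is
\[
\frac{\lambda_{j+1}}{1-(1-\lambda_{j+1})z}\cdot\frac{1-(1-\lambda_j)z}{\lambda_j}=\frac12+\frac12\cdot\frac{\lambda_{j+1}z}{1-(1-\lambda_{j+1})z}.
\]
This is the generating function of a random time $\tau$ with $\p(\tau=0)=\frac12$ and $\E[\tau]=2^j$. So if $(X_t)$ is a simple random walk from $x$, independent of $\tau$, then
\begin{equation}\label{eq:mixture}
\nu_{j+1,x}=\E\big[\nu_{j,X_\tau}\big]\geq\tfrac12\,\nu_{j,x}.
\end{equation}

Let $\eps_j=M_j^{-1/10}$. Fix $j_0$ so large that $4\sum_{j\geq j_0}\eps_j\leq\frac18$, and that for all $j\geq j_0$ we have \eqref{eq:rankone}, $M_j\geq M_0$, and
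\begin{equation}\label{eq:pj}
p_j:=2\exp\big(-M_j^{1/20}\big)+\exp\Big(-\frac{\eps_jM_j}{4\Delta}\Big)\leq2^{-j-1}\eps_j .
\end{equation}
Put $m_{j_0}=\frac78$ and $m_{j+1}=m_j-4\eps_j$, so that $m_j-3\eps_j\geq\frac34$ for all $j\geq j_0$. As $\beta\to\infty$, any fixed ball is contained in one cluster with probability tending to $1$. So we can choose $\beta_{j_0}\geq1$ such that
\begin{equation}\label{eq:density}
\E_{\beta_jJ^\alpha}\big[g_{\nu_{j,x}}\big]\geq m_j
\end{equation}
holds for $j=j_0$. The left-hand side does not depend on $x$. We set $\beta_{j+1}=(1+3\eps_j)\beta_j$ and prove \eqref{eq:density} for all $j\geq j_0$ by induction.

Call a cluster a {\sl $j$-giant at $x$} if its $\nu_{j,x}$-mass is at least $m_j-3\eps_j$. There is at most one $j$-giant at $x$. Call an edge $\{x,y\}$ of $G$ {\sl $j$-good} if a single cluster is a $j$-giant at both $x$ and $y$. This is an increasing event.

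Assume that \eqref{eq:density} holds for $j$. By \eqref{eq:rankone} and Proposition \ref{prop:conc}, at intensity $(1+2\eps_j)\beta_j$ there are $j$-giants at both $x$ and $y$, except with probability at most $2\exp(-M_j^{1/20})$. By \eqref{eq:harnack}, the product of their $\nu_{j,x}$-masses is at least $1/(4\Delta)$. If they are distinct, then by \eqref{eq:rankone} an independent configuration of intensity $\eps_j\beta_j$ fails to join them with probability at most $\exp(-\eps_jM_j/(4\Delta))$. Thus
\begin{equation}\label{eq:good}
\p_{\beta_{j+1}J^\alpha}\big(\{x,y\}\text{ is not $j$-good}\big)\leq p_j .
\end{equation}
Let the walk in \eqref{eq:mixture} be independent of the percolation. If its first $\tau+1$ steps use only $j$-good edges, then there is a $j$-giant at $x$, and it is also the $j$-giant at $X_\tau$. So \eqref{eq:mixture}, \eqref{eq:good}, and \eqref{eq:pj} give
\[
\E_{\beta_{j+1}J^\alpha}\big[g_{\nu_{j+1,x}}\big]\geq(m_j-3\eps_j)\big(1-p_j\,\E[\tau+1]\big)\geq m_j-4\eps_j=m_{j+1}.
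\]
This completes the induction.

Let $\beta_\infty=\lim_j\beta_j<\infty$. By \eqref{eq:good} and the Borel--Cantelli lemma, $\p_{\beta_\infty J^\alpha}$-almost surely each edge of $G$ is $j$-good for all large $j$. By \eqref{eq:mixture}, a $j$-giant at $x$ has $\nu_{j+1,x}$-mass at least $\frac38$. As $\frac38+\frac34>1$, it equals the $(j+1)$-giant at $x$ whenever both exist. So for each $x$, one cluster is the $j$-giant at $x$ for all large $j$. This cluster is the same for neighbouring vertices, and hence for all vertices. It is therefore a distinguished cluster, and Lemma \ref{lem:HP} gives $\beta_u(J^\alpha)\leq\beta_\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}

One edge can change $g_\nu$ by a lot. We therefore work with a Lipschitz substitute, to which we apply the exponential steepness argument of Grimmett and Piza \cite{GP}.

\begin{proof}[Proof of Proposition \ref{prop:conc}]
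Let $m=\E_w[g_\nu]$ and $n=\lceil M^{3/10}\rceil$. Define
\[
H(\omega)=\sum_{C\text{ cluster of }\omega}f(\nu(C)),\qquad\text{where } f(u)=nu-1+(1-u)^n .
\]
Then $n-H$ is the expected number of clusters that are hit by $n$ independent samples from $\nu$. So opening an edge increases $H$ by an amount in $[0,1]$, and $H$ is continuous along increasing sequences of configurations. We also have
\begin{equation}\label{eq:f}
\max\{0,nu-1\}\leq f(u)\leq\min\{nu,n^2u^2/2\}.
\end{equation}
In particular, $\E_w[H]\geq nm-1\geq n(m-\eps)$.

We claim that for all $b\leq\E_w[H]$ and $t\geq1$,
\begin{equation}\label{eq:steep}
\p_{tw}(H\leq b)\leq t^{-(\E_w[H]-b)}.
\end{equation}
By monotone approximation, it suffices to prove this for finitely supported $w$. Put an independent Poisson number of marks with mean $tw(e)$ on each pair $e$, declare the marked pairs open, and let $\mathcal N$ be the total number of marks. The function $\mathcal N-(H-b)_+$ is increasing in the marks, and $\mathbf 1_{\{H\leq b\}}$ is decreasing. By Harris' inequality,
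\begin{align*}
t\,\frac{\mathrm d}{\mathrm dt}\p_{tw}(H\leq b)&=\Cov\big(\mathcal N,\mathbf 1_{\{H\leq b\}}\big)\leq\Cov\big((H-b)_+,\mathbf 1_{\{H\leq b\}}\big)\\
&=-\E_{tw}[(H-b)_+]\,\p_{tw}(H\leq b)\leq-(\E_w[H]-b)\,\p_{tw}(H\leq b).
\end{align*}
Integrating proves \eqref{eq:steep}. With $b=n(m-2\eps)$ and $t=1+\eps$, we obtain
\[
\p_{(1+\eps)w}\big(H\leq n(m-2\eps)\big)\leq(1+\eps)^{-\eps n}\leq\exp(-M^{1/10}/2).
\]

Call a cluster {\sl heavy} if its $\nu$-mass is at least $\eps/n$. By \eqref{eq:f}, the other clusters contribute at most $\eps n/2$ to $H$. So if $H>n(m-2\eps)$, then the heavy clusters have total mass at least $m-3\eps$. There are at most $n/\eps\leq2M^{2/5}$ heavy clusters. An independent configuration with law $\p_{\eps w}$ fails to join two given ones with probability at most
\[
\exp\big(-\eps M(\eps/n)^2\big)\leq\exp(-M^{1/10}/4).
\]
Altogether,
\[
\p_{(1+2\eps)w}(g_\nu<m-3\eps)\leq\exp(-M^{1/10}/2)+4M^{4/5}\exp(-M^{1/10}/4),
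\]
which is at most $\exp(-M^{1/20})$ for large $M$.
\end{proof}

\section{Applications of Theorems \ref{theo:main} and \ref{theo:phase}}\label{sec:appl}

\subsection{Groups on which truncation fails}

The standard argument that $p_u=1$ on groups with several ends gives the following.

\begin{lemma}\label{lem:ends}
If $\Gamma$ has more than one end and $\sum_g|g|J(g)<\infty$, then $\beta_u(J)=\infty$.
\end{lemma}

\begin{proof}
Let $G$ be the Cayley graph that defines $|\cdot|$. There is a set $D$ such that $D$ and $\Gamma\setminus D$ are infinite and $\partial D$ is finite. Fix a shortest word for $g$. If $x\in D$ and $xg\notin D$, then the path from $x$ along this word leaves $D$, and $x$ is determined by the time and the edge of its first exit. So there are at most $|g||\partial D|$ such $x$, and $J(D,\Gamma\setminus D)<\infty$. Hence, for every $\beta$, with positive probability no open edge joins $D$ to $\Gamma\setminus D$. On the other hand, a unique infinite cluster would almost surely meet both sets, by Lemma \ref{lem:mixing}.
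\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:dichotomy}]
For one-ended finitely presented groups, the convergence is part of Theorem \ref{theo:main}. For the other statements take $J=J^{1/4}$, which has $\beta_u(J)<\infty$ by Theorem \ref{theo:phase}. If $\Gamma$ has more than one end, then $\beta_u(J_N)=\infty$ for all $N$ by Lemma \ref{lem:ends}.

By \cite{puone}, there is a one-ended finitely generated group with a Cayley graph on which $p_u=1$. Lyons and Schramm \cite[Section 6]{LS} showed that the property $p_u<1$ does not depend on the finite generating set. Suppose that on this group $\p_{\beta J_N}$ had exactly one infinite cluster for some $\beta$ and $N$. By Lemma \ref{lem:HP}, the same would hold for a large multiple of the indicator of $\{g:0<|g|\leq N\}$. The corresponding Cayley graph would have $p_u<1$, a contradiction. So again $\beta_u(J_N)=\infty$ for all $N$.
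\end{proof}

\subsection{Continuity properties in the uniqueness phase}

\begin{proof}[Proof of Corollary \ref{coro:cont}]
(a) Let $\beta_u(J)<\beta_1<\beta_2$. By Theorem \ref{theo:main}, we can fix $N$ such that $J_N$ is irreducible and $\p_{\beta_1J_N}$ has exactly one infinite cluster. The support of $J_N$ is finite, so $\beta_2I_n-\beta_1J_N$ is an irreducible kernel for all large $n$. For these $n$, Lemma \ref{lem:HP} gives $\beta_u(I_n)\leq\beta_2$.

(b) Let $\omega\sim\p_{\beta J}$, and let $\omega_N$ consist of its edges of length at most $N$. By Lemma \ref{lem:HP} and Theorem \ref{theo:main}, there is $N_0$ such that $\omega$ and each $\omega_N$ with $N\geq N_0$ have exactly one infinite cluster. Call a vertex $x$ {\sl $N$-stable} if $C_x(\omega_N)$ is infinite or equal to $C_x(\omega)$.

Almost surely, $o$ is $N$-stable for all large $N$. This is clear if $C_o(\omega)$ is finite. If it is infinite, we argue as in the proof of \cite[Corollary 1.7]{Baeumler}: by uniqueness, a finite open path joins $o$ to the infinite cluster of $\omega_{N_0}$, and this path belongs to $\omega_N$ for large $N$.

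For $N\geq N_0$, two $N$-stable vertices that are connected in $\omega$ are also connected in $\omega_N$. So for all $x,y$,
\[
0\leq\p_{\beta J}(x\con y)-\p_{\beta J_N}(x\con y)\leq2\,\p(o\text{ is not $N$-stable}),
\]
and the right-hand side tends to $0$.
\end{proof}

\end{document}
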